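\documentclass[prd,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\Aut}{\mathrm{Aut}\,}

\begin{document}

\title{Six regimes in a graph model of emergent space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the large--size behaviour of Conrady's statistical model of graphs, with its original couplings. There is no transition to surfaces at any fixed temperature. For $N$ edges and temperatures of order $1/\ln N$ there are six regimes, separated at $T\ln N=8,\,6,\,3,\,12/5$ and $3/2$. The first three transitions are of first order. The first one produces octahedra joined at their vertices rather than a surface, and flatness sets in at the third. The last two change the exponent of the number of defects. For $T\ln N<3/2$ the graph is, with high probability, exactly a union of about $\sqrt N$ flat tori and Klein bottles. All results are proved.
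\end{abstract}

\maketitle

\section{Introduction}

If space is emergent, one has to explain why a system with many other options settles into a geometry. Graph models such as quantum graphity \cite{KMS} pose this question in a simple form. Conrady \cite{Conrady} defined a model of graphs with a fixed number $N$ of edges and a local Hamiltonian that favors 2--dimensional triangulations. His simulations, for $N\le180$, showed a transition to surface--like graphs. The transition temperature fell with $N$, and he left open whether it stays positive in the limit.

Related models point to a negative answer. Konopka \cite{Konopka} compared selected families of graphs and estimated transition temperatures of order $1/\ln N$. For a different Hamiltonian, Chen and Plotkin \cite{CP} gave numerical evidence and an entropy argument for a transition at zero temperature. The self--assembly of surfaces was also studied numerically in \cite{KTB}. Rigorous results exist for random graphs that reward vertices in triangles with a strength of order $\ln N$ \cite{CHH}, and for graphs that are locally a perfect lattice \cite{BE}. To my knowledge, none of this work locates a transition of Conrady's model or controls the defects of an emergent surface.

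In this article I do both. At fixed temperature the model has almost no triangles. At inverse temperature $\beta=\lambda\ln N$ it passes through the regimes of table \ref{regimes}. The first three transitions are visible in the free energy at order $N\ln N$. The other two lie far below this order and require estimates whose error is small per defect.

\begin{table}[h]
\begin{tabular}{c@{\quad}|@{\quad}l}
$\lambda=1/(T\ln N)$ & typical graph \\ \hline
$(0,1/8)$ & almost no triangles \\
$(1/8,1/6)$ & octahedra joined at $o(N)$ vertices \\
$(1/6,1/3)$ & octahedra joined in pairs at their vertices \\
$(1/3,5/12)$ & flat up to $N^{2-3\lambda+o(1)}$ defects, mostly points where spheres touch \\
$(5/12,2/3)$ & flat up to $N^{7/6-\lambda+o(1)}$ defects, mostly of valence 7; high genus \\
$(2/3,\infty)$ & exactly flat: $N^{1/2+o(1)}$ tori and Klein bottles
\end{tabular}
\caption{The six regimes (theorems \ref{first}--\ref{freeze}).}
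\label{regimes}
\end{table}

The main tool is a bound on the number of triangulations with few curved vertices. For orientable surfaces with fixed curvatures, such numbers are known to grow like a power of the area \cite{Thurston,KN}. The estimates of \cite{BL} allow a growing genus, but with an error that is too large for dilute defects. Here the genus and the number of defects both grow, and the surfaces may be non--orientable. The use of Delaunay triangulations for such bounds goes back to Masur and Smillie \cite{MS}. The picture of a gas of curvature defects appears in the planar model of \cite{KSW}.

Section \ref{model} recalls the model and section \ref{counting} develops the counting estimates. The first five regimes are derived in section \ref{results}, and the last one in section \ref{freezing}. I close with a comparison to the simulations and some open points.

\section{The model}
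\label{model}

\subsection{Definition}

A configuration is a simple graph $\Gamma$ with $N$ labelled edges and no isolated vertices. As in the simulations of \cite{Conrady}, $N$ is a multiple of 3. Let $d_v$ be the valence of a vertex and $V_e$ the number of triangles containing an edge. The numbers of vertices, triangles and tetrahedra (complete subgraphs on 1, 3 and 4 vertices) are $N_v$, $N_t$ and $N_\tau$. The Hamiltonian is
\begin{equation}
H=\sum_v|d_v-6|+10\sum_{e:\,V_e>2}V_e^2-7N_t+500N_\tau .
\end{equation}
Conrady's surface observable $m$ is the average over edges of a quantity that equals $1/2$ if $V_e=1$, equals $1$ if $V_e=2$, and vanishes otherwise.

The excess energy $E=H+14N/3$ is additive over components and can be written as
\begin{equation}
E=\sum_v|d_v-6|+\frac73\sum_e(2-V_e)+10\sum_{e:\,V_e>2}V_e^2+500N_\tau\ \ge\sum_{e:\,V_e>2}V_e^2 .
\label{excess}
\end{equation}
A graph with $i$ isolated edges has $N!\,2^i/|\Aut\Gamma|$ edge labellings. I call $2^i/|\Aut\Gamma|$ its \textit{weight}. The partition function is then $Z=N!\,e^{14\beta N/3}\,W$, where
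\begin{equation}
W=\sum_{\Gamma}\frac{2^{i}}{|\Aut\Gamma|}\,e^{-\beta E}
\end{equation}
is a sum over isomorphism classes.

Throughout, $c$ and $C$ are positive constants that may change from line to line and may depend on fixed parameters such as $\lambda$. I write $\Lambda=(\ln N)^C$ and $y_+=\max(y,0)$. The abbreviation w.h.p.\ means with probability tending to 1 as $N\to\infty$.

\subsection{Surfaces and defects}

Suppose that $N_f$ of the triangles are declared to be \textit{faces}. The \textit{link} of a vertex $v$ has a node for each edge at $v$ and a line for each face at $v$. The set of faces is a \textit{framing} if every link is a disjoint union of paths and of cycles of length at least 4. A single node counts as a path. Unless stated otherwise, I use the standard framing: the faces are the triangles that contain no edge with $V_e>2$ and lie in no tetrahedron.

The components of the link are the \textit{corners} at $v$. Splitting every vertex into its corners decomposes the graph into \textit{sheets}. A sheet is either a free edge or a connected triangulated surface, possibly with boundary.

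A vertex is \textit{flat} if its link is a hexagon, and a \textit{defect} otherwise. A 5--defect has a pentagon as its link, and a 7--defect has a heptagon. A $(4,4)$--defect has two squares, so it is a conical singularity in the sense of \cite{Conrady}.

Let $p_v$ be the number of paths in the link, and define
\begin{equation}
\varepsilon_v=|d_v-6|+\frac73p_v,\qquad
\mu_v=\frac{d_v+2p_v}{6},\qquad
s_v=\sum_{\text{cycles}}\frac{(6-\ell)_+}{12}\le\frac{d_v}{24},
\end{equation}
where $\ell$ is the length of a cycle. Every defect has $\varepsilon_v\ge1$, hence $\mu_v\le1+\varepsilon_v/6\le7\varepsilon_v/6$. Counting lines in the links gives $\sum_vp_v=2N-3N_f$. For the standard framing, $N_t-N_f\le\sum_{V_e>2}V_e+4N_\tau$, and therefore
\begin{equation}
E-\sum_v\varepsilon_v=10\sum_{V_e>2}V_e^2+500N_\tau-7(N_t-N_f)\ \ge\ N_t-N_f\ \ge\ 0 .
\label{local}
\end{equation}

If all vertices are flat, every edge lies in two faces and in no other triangle, so $E=0$. Conversely, $E=0$ leaves no defects. Thus the ground states are exactly the graphs all of whose vertices are flat. Their components are flat tori and Klein bottles. In a general graph, I call such components \textit{flat}, and the union of the other components the \textit{defective part}.

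\section{Counting of graphs}
\label{counting}

\subsection{Surfaces with few defects}

A \textit{marked surface} is a closed connected simplicial surface with $k\ge1$ marked vertices, which include all vertices of valence different from 6. Let $h=2-\chi$ be its Euler genus and put $\mu=k+h-2$. By Gauss--Bonnet, $6\mu$ is the sum of the marked valences, so $\mu\ge1$. Set $\delta=1$ if all valences are multiples of 6. Otherwise set $\delta=0$ for an orientable surface and $\delta=1/2$ for a non--orientable one.

\begin{lemma}
\label{surfaces}
The number of marked surfaces with given $\mu,h,\delta$ and at most $A\ge4$ triangles is at most $(C\ln A)^{C\mu}\,\mu^h\,(A/\mu)^{\mu+\delta}$, with an absolute constant $C$.
\end{lemma}

\pf
Make the triangles equilateral with unit sides. I use the following facts about piecewise flat surfaces \cite{BS}. There is a Delaunay triangulation whose vertices are the marked points. It may have loops and multiple edges, and each face is inscribed in an immersed disk with no marked point in its interior. A geodesic triangulation with acute faces is the unique Delaunay triangulation.

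In this proof, edges and faces are those of the Delaunay triangulation. There are $3\mu$ edges and $2\mu$ faces. Each face develops to a triangle with vertices in the triangular lattice $\mathbb L$. The dual edge $e^*$ joins two circumcenters along the bisector of $e$. Its length is $|e^*|=\frac12|e|(\cot\alpha+\cot\alpha')\ge0$, where $\alpha,\alpha'$ are the angles opposite to $e$. The dual edges form the Voronoi graph, and $\sum_e|e||e^*|$ is twice the area, which is at most $A$.

\textit{Step 1: shares of the area.}
Order the edges by length, breaking ties arbitrarily. Take the maximum spanning tree of the dual graph, and let $F$ consist of the other $\mu+1$ edges (a tree--cotree decomposition \cite{Eppstein}). Each $e\in F$ closes a dual cycle $\gamma_e$ with the tree and is the first edge of this cycle in the order. Both angles opposite to $e$ are therefore acute. Hence the midpoint $o_e$ lies inside $e^*$, at distance $|e|/2$ from the marked set.

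Let $w_e$ be the length of $\gamma_e$, and let $I_e$ be the part of $\gamma_e$ within path distance $|e|/100$ of $o_e$. A face with circumcenter on $I_e$ has circumradius at most $0.51|e|<|e|/\sqrt3$, so it has a side shorter than $e$. This must be its \textit{third side}, the one not crossed by $\gamma_e$.

If $e'\in F$ comes after $e$, then $\gamma_{e'}$ crosses neither $e$ nor these third sides, so it cannot meet $I_e$. The sets $I_e$ are thus disjoint. All edges crossed by $\gamma_e$ have length at least $|e|$, and it follows that
\begin{equation}
\sum_{e\in F}b_e\le A,\qquad b_e=|e|\min\bigl(w_e,|e|/50\bigr).
\label{shares}
\end{equation}
Call $e$ \textit{thin} if $w_e\le|e|/50$, and \textit{fat} otherwise.

\textit{Step 2: thin edges.}
Let $e$ be thin. Immerse the open disk with diameter $e$ by a map $\iota$ with $\iota(0)=o_e$, and lift $\gamma_e$ from $0$. The lift ends at $G(0)$, where $G$ is a symmetry of the triangular tiling. We have $|G(0)|\le w_e$, and $\iota\circ G=\iota$ wherever both sides are defined.

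If $G$ were the identity, the lift would be closed and would cross the diameter a second time. This is impossible, since $e$ meets the Voronoi graph only in $o_e$. A non--trivial rotation or a reflection would have a fixed point within $w_e$ of $0$, where $\iota$ would not be locally injective. So $G$ is a translation or a glide reflection. Let $\tau$ be the translation vector of $G$ or $G^2$, respectively. Then $1\le|\tau|\le2w_e$.

Let $o$ be the circumcenter and $q$ a vertex of a face along the lift. The points $o\pm\tau$ lie in the circumdisk and have the same image as $o$. They have the same distance to the marked set, so $|q-o\mp\tau|\ge|q-o|$, that is,
\begin{equation}
|\langle q-o,\tau\rangle|\le|\tau|^2/2 .
\end{equation}
This has two consequences. First, the component of $e$ along $\tau$ is at most $2w_e$ in size. Second, the three vertices of the face lie on two arcs of diameter $|\tau|$, so the third side has length at most $2w_e\le|e|/25$.

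\textit{Step 3: encoding.}
Lay out the faces in the plane along the tree. This gives a polygon, possibly self--overlapping, in which each $e\in F$ occurs as two sides. Let $z_e\in\mathbb L$ be the vector of one side. Let $R_e$ be the linear part of the isometry that glues it to the other side. It is one of the 12 linear symmetries of $\mathbb L$.

With suitable orientations, the two sides contribute $M_ez_e$ to the sum of boundary vectors, where $M_e=1-(\det R_e)R_e$. This matrix vanishes for $R_e=1$, is invertible for other rotations, and has rank one for reflections. The polygon closes, so
\begin{equation}
\sum_{e\in F}M_ez_e=0 .
\label{closing}
\end{equation}
Cutting the polygon at a tree edge $f$ expresses its vector in terms of the $z_e$. An edge with only one side on the cut--off part has $f$ on its cycle $\gamma_e$, and so comes before $f$. An edge with both sides there contributes $M_ez_e$. Hence $f$ is determined by earlier edges of $F$ and by edges with $R_e\ne1$.

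Record first the combinatorial triangulation together with $F$. The graph $F$ has one face and consists of a spanning tree and $h\le\mu+1$ further edges. It is described by a plane tree with $2h$ extra leaves, a pairing of these leaves, and a twist for each pair. Including the triangulation of the polygon, there are at most $C^\mu\mu^h$ possibilities.

Record next the $R_e$, which edges are thin, and the dyadic scales of $|e|$ and, for thin edges, of $w_e$. All these lengths lie between $1/2$ and $CA$, so this costs a factor $(C\ln A)^{C\mu}$. The surface is now determined by the $z_e$, which I choose in the following order.
\begin{itemize}
\item A fat edge has at most $C|e|^2\le Cb_e$ choices.
\item For a thin edge with $R_e\neq1$, the direction of $\tau$ is the axis of $R_e$. By step 2, $z_e$ lies in a known rectangle with at most $C|e|w_e=Cb_e$ lattice points.
\item Thin edges with $R_e=1$ come last, in order of increasing scale. Here $\tau$ is the sum of the third sides along one boundary of the strip of faces on $\gamma_e$. These sides have length at most $|e|/25$ and are already determined. Again there are at most $Cb_e$ choices.
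\end{itemize}
By (\ref{shares}) and the inequality of arithmetic and geometric means, the product is at most $C^\mu(A/\mu)^{\mu+1}$. This settles $\delta=1$.

\textit{Step 4: the closing relation.}
Suppose that some valence is not a multiple of 6. Relation (\ref{closing}) involves only edges of the first two kinds. There are three cases, and recording the edges concerned costs a factor $C^\mu$.

(a) Some $R_e$ is a non--trivial rotation. Then (\ref{closing}) determines $z_e$, and the exponent drops to $\mu$. The $R_e$ generate the holonomy group, so this case always occurs on an orientable surface.

(b) Some fat edge has a reflection. Then $z_e$ is confined to a line and has at most $C|e|\le Cb_e^{1/2}$ choices. The exponent drops to $\mu+1/2$.

(c) Some thin edge $e$ with a reflection has a third side that lies on a dual cycle. The first edge $e_0$ of that cycle belongs to $F$ and has $|e_0|\le2w_e$. Choose $z_{e_0}$ at the start, and confine $z_e$ to a line by (\ref{closing}). The two edges together have at most $Cw_e^2|e|\le Cb_e^{3/2}$ choices, and the exponent is again $\mu+1/2$.

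It remains to show that one of these cases occurs. Assume not. Then every $e$ with $R_e\ne1$ is thin, its strip is a M\"obius band, and all its third sides are dual to bridges. Delete the bridges from the dual graph. Each remaining component is either such a cycle $\gamma_e$ or has trivial holonomy.

An edge dual to a bridge is a loop, so all vertices of one M\"obius strip coincide. The dual walk around a marked vertex therefore crosses each bridge, and each edge of such a $\gamma_e$, zero times or twice. Remove its excursions beyond bridges, starting with the outermost. Each removed excursion, and the walk that remains, has trivial holonomy: it stays in a trivial component or winds an even number of times around a $\gamma_e$. So every valence is a multiple of 6, a contradiction.
\fin

\subsection{General graphs}

Consider a non--empty framed graph without flat components. Let it have $n_d$ defects, $n_c$ corners at defects, and $n_s$ sheets. Each sheet has a corner at a defect.

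If sheet $j$ is a surface, close each of its $r_j$ boundary circles by a cone. Mark the apexes and the corners at defects. This gives a marked surface with parameters $k_j,h_j,\mu_j,\delta_j$. Let $s^{(j)}$ be the part of $\sum_vs_v$ that comes from its corners, and put
\begin{equation}
g_j=(h_j-3)_+,\qquad \sigma_j=s^{(j)}+r_j+\min(h_j,3)-1-\delta_j .
\end{equation}
For a free edge put $\mu_j=1$ and $g_j=\sigma_j=\delta_j=0$. From now on $g,\sigma,\delta$ denote sums over sheets, and
\begin{equation}
K=\sum_j\mu_j=\sum_{\text{defects}}\mu_v,\qquad Q=n_c-n_d-n_s+g .
\end{equation}
The two expressions for $K$ agree because coning adds 2 to the sum of marked valences for each path corner. The number $K$ is at most the number of edges. Moreover $n_d\le n_c\le2K$ and $\delta\le n_s\le K$.

Every $\sigma_j$ is non--negative. Indeed, spheres have $\delta_j=0$ and projective planes have $\delta_j=1/2$. If they have no boundary, Gauss--Bonnet gives $s^{(j)}\ge1$ and $s^{(j)}\ge1/2$, respectively. The other cases are immediate. Using $k_j=\mu_j+2-h_j$, one finds
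\begin{equation}
Q=\sum_{\text{defects}}(\mu_v-1+s_v)-\sigma-\delta,\qquad \sigma+\delta\ge\sum_vs_v-S\ge0,
\label{Q}
\end{equation}
where $S$ is the number of sheets that are closed spheres.

\begin{lemma}
\label{master}
Let $J_*\le J\le N$. Consider the framed graphs without flat components that have given $K,Q,\delta,g$, at most $J$ edges, and at most $J_*$ edges in each sheet. Their total weight is at most
\[
\Lambda^K\,K^Q\,(J/K)^{K+\delta}\,(J_*/J)^g .
\]
\end{lemma}

\pf
Label the defects and order the sheets. The graph is then determined by the sequence of marked surfaces and free edges, the choice of apexes, and the labels of the corners. Apart from the number of sequences, the weight is therefore at most
\[
C^K\,\frac{n_d^{\,n_c}}{n_d!\,n_s!}\le C^KK^{n_c-n_d-n_s},
\]
where I used $K^n/n!\le e^K$.

There are at most $\Lambda^K$ choices for the parameters of all sheets and for dyadic bounds $A_j$ on their numbers of triangles. These satisfy $A_j\le CJ_*$ and $\sum_jA_j\le CJ$. By lemma \ref{surfaces} and $\mu_j^3\le C^{\mu_j}$, surface $j$ has at most
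\[
\Lambda^{\mu_j}A_j^{g_j}(A_j/\mu_j)^{u_j},\qquad u_j=\mu_j-g_j+\delta_j\in[0,2\mu_j],
\]
choices. Write $A_j/\mu_j=y_jJ/K$. Then $\prod_jy_j^{u_j}\le\exp(2\sum_j\mu_jy_j)\le C^K$. Since $J/K\ge1$, the product over sheets is at most $\Lambda^KJ_*^g(J/K)^{K+\delta-g}$.
\fin

Now take $\beta=\lambda\ln N$ and the standard framing. Define
\begin{align}
\psi_v(x,\lambda)&=\mu_v-x(1-s_v)-\lambda\varepsilon_v,\\
\Phi(x,\lambda)&=xQ+(1-x)(K+\delta)-\lambda E\nonumber\\
&=\sum_{\text{defects}}\psi_v-x\sigma-(2x-1)\delta-\lambda\Bigl(E-\sum_v\varepsilon_v\Bigr).
\label{Phi}
\end{align}
For given $K$, the triple $(Q,\delta,g)$ takes $O(K^3)$ values. So for any class $\mathcal C$ of defective parts with at most $N$ edges,
\begin{equation}
\sum_{\Gamma\in\mathcal C}\frac{2^ie^{-\beta E}}{|\Aut\Gamma|}\ \le\ \sum_{K\ge1}\Lambda^K\max N^{\Phi(x,\lambda)},\qquad x=\frac{\ln K}{\ln N},
\label{main}
\end{equation}
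where the maximum runs over the graphs in $\mathcal C$ with the given $K$. Note that $\Phi$ is affine in $x$, with slope $O(K)$.

Two defects play a special role:
\begin{equation}
\psi_7=\tfrac76-\lambda-x,\qquad \psi_{(4,4)}=\tfrac23(2-3\lambda-x).
\label{special}
\end{equation}
For $\lambda\ge1/3$, define
\begin{equation}
\kappa(\lambda)=\max\{2-3\lambda,\ \tfrac76-\lambda,\ \tfrac12\}.
\end{equation}

\begin{lemma}
\label{types}
If $\lambda\ge1/3$ and $\kappa(\lambda)\le x\le1$, then both expressions (\ref{special}) are non--positive, and every other defect has $\psi_v\le-c\mu_v$. At $(x,\lambda)=(\frac12,\frac23)$, the 5-- and $(4,4)$--defects have $\psi_v\le-1/4$. All defects apart from these and the 7--defect have $\psi_v\le-1/2$ there.
\end{lemma}

\pf
Since $\psi_v$ is affine and decreases with $\lambda$, it suffices to check the three corners of the region. For $d_v\ge6$,
\[
\psi_v=1-x+xs_v-(\lambda-\tfrac16)(d_v-6)-\tfrac13(7\lambda-1)p_v .
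\]
Use $s_v\le d_v/24$ for $d_v\ge9$. In the remaining cases, apart from the $(4,4)$--defect, the link has at most one cycle, so $s_v\le1/6$. This gives the following upper bounds on $\psi_v$:
\[
\begin{array}{l|ccc}
(x,\lambda) & (1,\frac13) & (\frac34,\frac5{12}) & (\frac12,\frac23)\\ \hline
d_v\ge9 & 1-d_v/8 & \ 7/4-7d_v/32\ & \ 7/2-23d_v/48\\
6\le d_v\le8,\ p_v\ge1 & -5/18 & -19/72 & -23/36\\
\text{octagon} & -1/3 & -1/4 & -1/2\\
\text{pentagon} & -5/12 & -13/48 & -7/24\\
\text{other } d_v\le5 & -3/4 & -3/4 & -3/4
\end{array}
\]
Together with $\mu_v\le d_v/2$ and (\ref{special}), this proves the claims.
\fin

\subsection{Ground states}

Let $F_N$ be the total weight of the ground states with $N$ edges, with $F_0=1$. Put $L=6\lceil\sqrt N\ln N\rceil$.

\begin{lemma}
\label{ground}
For large $N$ and $0\le j\le N$,
\begin{equation}
F_{N-j}\le C\ln N\;e^{-j/L}F_N,\qquad F_{N-j}\le e^{C\sqrt N\ln N}.
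\label{F}
\end{equation}
A ground state drawn according to its weight has w.h.p.\ $N^{1/2+o(1)}$ components, none with more than $N^{1/2+o(1)}$ edges.
\end{lemma}

\pf
Let $a_n$ be the weight of the connected ground states with $n$ vertices, hence $3n$ edges. Each is a quotient of the triangular tiling by a freely acting group of symmetries (cf.\ \cite{Thomassen}). It has $12n$ flags, so $12na_n$ is the number of such groups whose quotient is a ground state.

Tori correspond to sublattices of index $n$, of which there are $\sum_{d|n}d$. All but boundedly many of the $n$ lattices $\{(y,y'):y+ay'\equiv0\bmod n\}$ have no non--zero vector of length at most 3, and these give ground states.

A Klein bottle group is generated by a glide reflection and a perpendicular translation. There are six axis directions. The square of the glide and the translation are $d'$ and $d$ times primitive vectors, with $dd'=n$, and there are $O(d)$ positions for the axis. Altogether $a_n\le C\ln2n$ for all $n$, and $a_n\ge c$ for $n\ge n_0$.

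Put $f_n=F_{3n}$, so that $\sum f_nz^n=\exp\sum a_nz^n$. Setting $z=e^{-1/\sqrt N}$ gives the second bound in (\ref{F}).

Next, for $n_0\le n\le N$ and $n'<n$, I claim that $f_{n'}\le C\ln N\,f_n$. Write $f_{n'}$ as a sum of terms $\prod a_i^{y_i}/y_i!$ over partitions of $n'$. Adding $n-n'$ to one largest part is injective. If this part is at least $n_0$, the term is multiplied by at least $c/\ln N$. The other partitions contribute at most $\exp\sum_{i<n_0}a_i\le Cf_n$.

Now use $nf_n=\sum_iia_if_{n-i}$ and keep the terms with $L/6\le i\le L/3$. For $n_0+L/3\le n\le N$, the claim gives $f_n\ge c\ln N\,f_{n-L/3}\ge e\,f_{n-L/3}$. Iterating this and applying the claim once more proves the first bound in (\ref{F}).

Finally, the expected number of components with $i$ vertices is $a_iF_{N-3i}/F_N\le C(\ln N)^2e^{-3i/L}$. Markov's inequality bounds both the largest component and the number of components by $N^{1/2+o(1)}$. The first bound implies the matching lower bound on the number.
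\fin

\subsection{Lower bounds}

\textit{Bipartite graphs.}
Place $N$ edges between two sets of $\nu=\lfloor N/\ln N\rfloor$ vertices and discard isolated vertices. These graphs have total weight at least $\binom{\nu^2}{N}/(2\nu)!$ and energy $E\le20N/3+12\nu$. For $\beta\le C\ln N$, therefore,
\begin{equation}
W\ge N^N\exp\bigl(-\tfrac{20}3\beta N-CN\ln\ln N\bigr).
\label{bip}
\end{equation}

\textit{Coverings.}
Let $\Gamma_0$ be a connected graph with $n$ vertices, $N_0$ edges and energy $E_0$, in which every edge has valence 2 and there is no tetrahedron. Fill in its triangles. Suppose that the fundamental group of this complex has at least $(u!)^{1+\theta_0}$ homomorphisms to the symmetric group on $u$ letters.

The $u$--fold coverings then give at least $(u!)^{n+\theta_0}$ graphs on a fixed set of $nu$ vertices. Their triangles are exactly the lifted ones, so each has energy $uE_0$. Dividing by $(nu)!$ shows that their total weight is at least $(cu)^{\theta_0u}$. I use two examples.

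The first is the Cartesian product of $q\ge2$ octahedral graphs. It has $6^q$ vertices of valence $4q$, and its triangles lie in $q6^{q-1}$ edge--disjoint octahedra. The fundamental group is free of rank $1+5q6^{q-1}-6^q$, so
\begin{equation}
\frac{\theta_0}{N_0}=\frac5{12}-\frac1{2q},\qquad \frac{E_0}{N_0}=2-\frac3q .
\label{octa}
\end{equation}
For $q=2$ this gives $(N_0,E_0,\theta_0)=(144,72,24)$.

The second is Klein's triangulation of the orientable surface of genus 3. It has 24 vertices, and the neighbours of each induce a heptagon. By Frobenius' formula \cite{LZ}, its fundamental group has $|G|^5\sum_\rho(\dim\rho)^{-4}\ge|G|^5$ homomorphisms to a finite group $G$, where $\rho$ runs over irreducible representations. Hence $(N_0,E_0,\theta_0)=(84,24,4)$.

\textit{Refinements.}
The next lemma dilutes the defects without changing the energy.

\begin{lemma}
\label{refine}
Let $\mathcal C$ be a class of graphs with $N_1$ edges and energy $E_1$. Assume that all edges have valence 2, that there are no tetrahedra, and that all vertices are defects. Let $r$ be a large integer. Then the graphs with energy $E_1$, at most $2r^2N_1$ edges, all of valence 2, and no flat components have at least $(cr^2)^{N_1/3}$ times the weight of $\mathcal C$.
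\end{lemma}

\pf
Realize each face as an equilateral lattice triangle of side $r$, and keep the linear parts of the gluing maps fixed. Perturb each edge vector by a lattice vector of length at most $r/40$. There are at least $(cr^2)^{N_1}$ perturbations. The closing errors of the $2N_1/3$ faces take at most $(Cr^2)^{2N_1/3}$ values. Take differences of perturbations with the same errors, as in Siegel's lemma. This gives at least $(cr^2)^{N_1/3}$ perturbations of size at most $r/20$ for which all faces close.

The perturbed faces are acute, and the gluing maps preserve the unit tiling. Cone angles are unchanged: they are fixed modulo $2\pi$ by the holonomy and vary continuously along the linear interpolation. So each sheet acquires a triangulation by unit triangles. Identify the corners as in the original graph.

In each sheet, balls of radius $cr$ are isometric to balls in flat cones of angle at least $4\pi/3$. Distinct marked corners are at least $cr$ apart. For large $r$ the new graph is therefore simple and has no triangles other than its faces. It has energy $E_1$ and at most $2r^2N_1$ edges.

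The original graph is recovered as the unique Delaunay triangulation of the sheets. If the defects are labelled, the new graph has no non--trivial automorphisms and determines each edge vector up to 12 choices. Comparing the numbers of graphs with labelled defects proves the lemma.
\fin

In the last two constructions, the edge number can be brought up to $N$ by adding one flat torus. Since $a_n\ge c$, this costs only a constant factor in weight, provided that at least $3n_0$ edges are missing.

\section{Results}
\label{results}

\subsection{Fixed temperature}

\begin{theorem}
\label{fixed}
At every fixed $T>0$, $N_t/N\to0$ and $m\to0$ in probability.
\end{theorem}

\pf
Frame each graph by a maximal family of edge--disjoint triangles. Then all corners are paths, all vertices are defects, and $Q\le K=N-N_f$. By lemma \ref{master}, the graphs with $N_f\ge t$ have weight at most $N^{N-t}e^{CN\ln\ln N}$. Comparison with (\ref{bip}) shows that w.h.p.
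\[
N_f\le CN\ln\ln N/\ln N,\qquad E\le CN\ln\ln N .
\]
Every triangle shares an edge with a face. Separating the edges with $V_e>\sqrt{\ln N}$ and using (\ref{excess}), we get
\[
N_t\le3N_f\sqrt{\ln N}+E/\sqrt{\ln N}=o(N).
\]
Finally, $m\le3N_t/(2N)$.
\fin

\subsection{Three first--order transitions}

\begin{theorem}
\label{first}
Let $\beta=\lambda\ln N$ with fixed $\lambda>0$. Then
\begin{equation}
\lim_{N\to\infty}\frac{\ln W}{N\ln N}=\varphi(\lambda)=\max\Bigl\{1-\frac{20\lambda}3,\ \frac5{12}-2\lambda,\ \frac16-\frac\lambda2,\ 0\Bigr\}.
\end{equation}
On the four open intervals separated by $\lambda=1/8,1/6,1/3$, the energy per edge $H/N$ tends in probability to $2$, $-8/3$, $-25/6$ and $-14/3$. The observable $m$ tends to $0$ for $\lambda<1/8$ and to $1$ for $\lambda>1/8$. Moreover, w.h.p.:
\begin{enumerate}
\item[(i)] for $\lambda<1/8$, $N_t=o(N)$;
\item[(ii)] for $1/8<\lambda<1/3$, all but $o(N)$ edges lie in sheets that are octahedra;
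\item[(iii)] for $1/8<\lambda<1/6$, $N_v=o(N)$;
\item[(iv)] for $1/6<\lambda<1/3$, all but $o(N)$ vertices are $(4,4)$--defects.
\end{enumerate}
\end{theorem}

\pf
The four lower bounds come from (\ref{bip}), from (\ref{octa}) with arbitrarily large $q$, from (\ref{octa}) with $q=2$, and from a flat torus.

For the upper bound, replacing $x$ by 1 in (\ref{main}) costs a factor $(N/K)^{CK}\le e^{CN}$. Flat components contribute the factor bounded in (\ref{F}). So any class of graphs contributes at most $e^{CN\ln\ln N}\max N^{\Phi(1,\lambda)}$ to $W$.

Flat vertices have $\psi_v(1,\lambda)=0$, so the sum in (\ref{Phi}) may run over all vertices. Using (\ref{local}), (\ref{Q}) and $|d_v-6|\ge d_v-6$, we obtain
\begin{equation}
\begin{split}
\Phi(1,\lambda)\le{}&\Bigl(\frac5{12}-2\lambda\Bigr)N+\frac73\Bigl(\frac18-\lambda\Bigr)(2N-3N_f)\\
&-(1-6\lambda)N_v-\Bigl(\frac{N_f}8-S\Bigr)-\lambda(N_t-N_f).
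\end{split}
\label{high}
\end{equation}
All corners of a closed sphere have length at least 4. Such a sphere has at least 8 faces, and at least 10 unless it is an octahedron. In particular $S\le N_f/8$, and (\ref{high}) gives $\Phi\le\varphi N$ for $\lambda\le1/6$.

For $\lambda\ge1/3$, lemma \ref{types} and (\ref{special}) give
\begin{equation}
\Phi(1,\lambda)\le-c\sum\nolimits'\mu_v,
\label{low}
\end{equation}
where the sum omits flat vertices and $(4,4)$--defects. For $1/6\le\lambda\le1/3$, both $\Phi$ and $\varphi$ are affine in $\lambda$. So we can interpolate between (\ref{high}) at $1/6$ and (\ref{low}) at $1/3$. This proves the formula for $\varphi$. The limit of $H/N$ is $-\varphi'(\lambda)-14/3$, by the exponential Markov inequality.

The same bounds show that $\varphi N-\Phi(1,\lambda)=o(N)$ w.h.p., so each non--negative term in this difference is $o(N)$. For $\lambda<1/8$ this gives $N_f=o(N)$ and $N_t-N_f=o(N)$, proving (i) and $m\to0$. For $\lambda>1/8$ it gives $2N-3N_f=\sum_vp_v=o(N)$, hence $m\to1$.

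For $1/8<\lambda<1/3$ we also get $S=N_f/8-o(N)$, which implies (ii). The term with $N_v$ gives (iii). For (iv), the defects in (\ref{low}) carry only $o(N)$ edge ends. By (ii), the same holds for flat vertices.
\fin

\subsection{Surface properties}

For $\lambda>1/3$ the leading free energy vanishes. The next theorem resolves what lies below it.

\begin{theorem}
\label{defects}
For $\lambda>1/3$, $\ln W=N^{\kappa(\lambda)+o(1)}$. For $1/3<\lambda<2/3$, w.h.p.\ the number of defects is $n_d=N^{\kappa(\lambda)+o(1)}$, and the following holds.
\begin{enumerate}
\item[(i)] If $\lambda<5/12$, all but $o(n_d)$ defects are $(4,4)$--defects. There are $(\frac13+o(1))n_d$ sheets that are closed spheres with six corners of length 4 and otherwise only flat vertices.
\item[(ii)] If $\lambda>5/12$, all but $o(n_d)$ defects are 7--defects. The sheets, with their boundaries coned off, have total Euler characteristic $-(\frac16+o(1))n_d$. The largest sheet has $N^{1-o(1)}$ edges.
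\end{enumerate}
\end{theorem}

\pf
Refine the $u$--fold coverings of $\Gamma_0$ with $r=\lfloor(N/4uN_0)^{1/2}\rfloor$, and add a torus. Lemma \ref{refine} gives
\[
W\ge c\,\bigl(c\,u^{\theta_0}(N/u)^{N_0/3}N^{-\lambda E_0}\bigr)^u .
\]
The bracket equals $c(N^{2-3\lambda}/u)^{24}$ for the product of two octahedra, and $c(N^{7/6-\lambda}/u)^{24}$ for Klein's triangulation. For $1/3<\lambda<2/3$, take $u$ to be a small multiple of $N^\kappa$. Then $\ln W\ge cN^\kappa$. For all $\lambda$, (\ref{F}) with $j=N$ gives $\ln W\ge\ln F_N\ge N^{1/2-o(1)}$.

Fix a small $\eta>0$. If $x\ge\kappa+\eta$, then lemma \ref{types} and (\ref{special}) give $\Phi\le-cK$. These terms of (\ref{main}) sum to at most 1. The terms with $K\le N^y$ sum to at most $\exp(CN^y\ln N)$. Together with (\ref{F}), this proves $\ln W=N^{\kappa+o(1)}$.

Now let $\lambda<2/3$, so that $\kappa>1/2$. The same estimates show that $K=N^{\kappa+o(1)}$ w.h.p. Consider the graphs with $\Phi(\kappa,\lambda)\le-\eta K$ and $x$ sufficiently close to $\kappa$. They contribute at most 1 to (\ref{main}), so they are negligible. Hence w.h.p.\ $\Phi(\kappa,\lambda)=o(K)$. All terms in the last line of (\ref{Phi}) are non--positive at $x=\kappa$, so
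\[
\sum_{\text{defects}}|\psi_v(\kappa,\lambda)|=o(K),\qquad\sigma+\delta=o(K).
\]
Only the defects with $\psi_v(\kappa,\lambda)=0$ contribute more than $o(K)$ to $K$. In particular $n_d$ is of order $K$.

For $\lambda<5/12$ these are the $(4,4)$--defects. Then $K\sim4n_d/3$, and (\ref{Q}) gives $S\sim\sum_vs_v\sim K/4$. A closed sphere has $\mu_j=k_j-2\ge4$, with equality only if it has exactly six marked corners, all of length 4. This proves (i).

For $\lambda>5/12$ they are the 7--defects. Then $K\sim7n_d/6$, and the total Euler characteristic is $\sum_j(k_j-\mu_j)\sim-n_d/6$. A sheet with only 7--defects has $h_j\ge3$ and $\sigma_j\ge1$, so $n_s=o(K)$. Consequently $g\ge\sum_j(h_j-3)\ge K/8$.

If all sheets had at most $N^{1-\eta}$ edges, lemma \ref{master} would supply an extra factor $N^{-\eta K/8}$ in (\ref{main}). Such graphs are negligible as well, which proves (ii).
\fin

\section{Freezing at low temperature}
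\label{freezing}

The exponent $\kappa$ stays at $1/2$ for $\lambda>2/3$. This by itself does not exclude a smaller number of defects. In fact there are none.

\begin{theorem}
\label{freeze}
The probability that $\Gamma$ is a ground state tends to $0$ for $\lambda<2/3$ and to $1$ for $\lambda>2/3$. In the latter case $\Gamma$ is w.h.p.\ a disjoint union of $N^{1/2+o(1)}$ flat tori and Klein bottles, none with more than $N^{1/2+o(1)}$ edges.
\end{theorem}

\pf
The probability is $F_N/W$. For $\lambda<2/3$ it tends to zero by (\ref{F}), theorem \ref{defects} and the monotonicity of $W$ in $\lambda$.

Let $\lambda>2/3$. I first show that every non--empty defective part satisfies
\begin{equation}
\Phi(\tfrac12,\tfrac23)\le\sum_{\text{defects}}\psi_v(\tfrac12,\tfrac23)-\frac\sigma2\le-\frac12 .
\label{gap}
\end{equation}
By lemma \ref{types}, this is clear unless all defects are 7--defects, with the possible exception of a single 5-- or $(4,4)$--defect. Without the exception, every sheet has $h_j\ge3$, so $\sigma\ge1$.

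With the exception, consider a sheet through it. This sheet is closed and has $6\chi\le4$, hence $h_j\ge2$. It has a corner of length 4 or 5, hence $\delta_j\le1/2$. So $\sigma\ge1/2$, and the exceptional defect supplies the remaining $-1/4$. This proves (\ref{gap}).

Let $U$ be the sum of $2^ie^{-\beta E}e^{-j/L}/|\Aut\Gamma|$ over all connected graphs with a defect and with $j\le N$ edges. Weights multiply over components. So the exponential formula and (\ref{F}) give
\begin{equation}
W/F_N-1\le C\ln N\,(e^U-1).
\label{ratio}
\end{equation}
Recall that $E\ge6K/7$, and put $\eta=\frac67(\lambda-\frac23)$.

For $K>\sqrt N$, lemma \ref{types} gives $\Phi(x,2/3)\le0$, hence $\Phi(x,\lambda)\le-\eta K$. By (\ref{main}), each such $K$ contributes at most $(\Lambda N^{-\eta})^K$ to $U$.

Now let $K\le\sqrt N$. Sheets and defects, joined by corners, form a connected graph, so $Q\ge-1$. It follows that $K^Q\le N^{(Q+1)/2}$. Group the graphs according to $tL<j\le(t+1)L$, and apply lemma \ref{master} with $J=\min(N,(t+1)L)$. Since $L\le\Lambda\sqrt N$, the contribution of a given $K$ is at most
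\[
\Lambda^K\,\max N^{1/2+\Phi(1/2,\lambda)}\ \max_{0\le\delta\le K}\ \sum_{t\ge0}e^{-t}\Bigl(\frac{t+1}K\Bigr)^{K+\delta}.
\]
The sum over $t$ is at most $C^K$. By (\ref{gap}), the exponent of $N$ is at most $-\eta K$.

Altogether $U\le\sum_{K\ge1}(\Lambda N^{-\eta})^K\le N^{-\eta/2}$ for large $N$. Then (\ref{ratio}) gives $F_N/W\to1$, and lemma \ref{ground} completes the proof.
\fin

\section{Conclusion}

The question left open in \cite{Conrady} has a definite answer. The transition occurs at zero temperature, and the couplings must grow like $\ln N$ to keep it at a finite one. On that scale it resolves into five transitions.

The specific heat peaks reported in \cite{Conrady}, at $T=1.875$, $1.375$ and $1.125$ for $N=45$, $90$ and $180$, correspond to $T\ln N\approx7.1$, $6.2$ and $5.8$. These values are near the first two transitions. My error terms are not small at such sizes, however, so I do not claim a quantitative comparison.

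Several points remain open. I have not described the critical windows. For $1/3<\lambda<2/3$, the theorems classify the defects, but they do not give the fraction of edges in the spheres or in the largest sheet. Flatness is also a local notion here, and it does not exclude long thin tubes.

There is a conceptual lesson as well. The observable $m$ reaches 1 at $T\ln N=8$, but down to $T\ln N=3$ the graph consists of octahedra that touch only in points. A perfect surface on the level of edges therefore does not guarantee an extended space. At the other end, the perfectly flat regime breaks up into many small components. The fifth regime, $3/2<T\ln N<12/5$, is the one in which I can show that a nearly flat surface of size $N^{1-o(1)}$ exists. There the entropy of handles holds it together.

\end{document}
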